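\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\cost}{\mathrm{Cost}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Cost One for Products:\\ Non-Free Actions and the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
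\maketitle

\begin{abstract}
Khezeli proved that every free probability-measure-preserving action of a product of two infinite countable groups has cost one. We strengthen this theorem in two directions. First, we remove freeness: it is enough that both factors have infinite orbits. More generally, we prove cost one for every locally finite graphing whose components are covered by Cartesian products and have infinite fibers in both directions. Second, we find the optimal rate of approximation. For every free action of a product of $n$ infinite finitely generated groups, the Cayley graphing has a spanning subgraph of mean stretch at most $L$ and cost $1+O(L^{1-n})$. The constant depends only on $n$ and the number of generators, and the order $L^{1-n}$ cannot be improved in general. The first proof uses random walk bridges. The second uses a Voronoi tessellation for a nearly critical metric.
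\end{abstract}

\section{Introduction}

\subsection{The Cost of Products}

The \textbf{cost} of a probability-measure-preserving (pmp) action is the infimum of half the average degree over all measurable graphs whose components are the orbits \cite{Le95,Ga00}. A group has \textbf{fixed price one} if all of its essentially free pmp actions have cost one. Gaboriau \cite{Ga00} showed that a product of two infinite countable groups has some free action of cost one, and asked about the other free actions. Khezeli \cite{Kh25} answered this question by proving that such products have fixed price one. Slutsky \cite{Sl26} then found a shorter proof, which also covers free actions of products of two noncompact, compactly generated, unimodular groups. In general, the cost of a free action is not determined by the group \cite{OA26}.

Our first result removes freeness from Khezeli's theorem.

\begin{theorem}\label{thm:action}
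Let $G$ and $G'$ be countable groups and let $G\times G'\curvearrowright(X,\mu)$ be a pmp action. If almost all $G$-orbits and almost all $G'$-orbits are infinite, then the orbit equivalence relation has cost one.
\end{theorem}

This is the natural hypothesis. If the $G$-orbits have finite size $m$, then the induction formula shows that the cost is $1+(c-1)/m$, where $c$ is the cost of the action of $G'$ on $X/G$, and the latter action can be arbitrary.

The groups are not needed either. Consider a locally finite graphing whose edges are divided into \emph{horizontal} and \emph{vertical} ones. We say that it is \textbf{locally a product} if each component is the image of a Cartesian product of two graphs under a covering map that respects directions. Definition~\ref{def:local} is slightly more general, so as to allow infinitely many generators.

\begin{theorem}\label{thm:local}
Let $\cG$ be a graphing that is locally a product. If almost all of its horizontal components and almost all of its vertical components are infinite, then its equivalence relation has cost one.
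\end{theorem}

For instance, the components may be products of two arbitrary infinite locally finite graphs, or direction-preserving quotients of a product of two trees. We assume nothing about their symmetry or growth, nor about the deck groups.

We next ask how much the graph has to be distorted to bring the cost close to one. If $\Pi$ is a Borel subgraph of a graphing $\cG$, define its \textbf{$p$-stretch} by
\[
\str_p(\Pi):=\Big\|\,x\mapsto\max_{y\sim x}d_\Pi(x,y)\Big\|_{L^p(\mu)},
\]
where $y$ ranges over the neighbors of $x$ in $\cG$. If this is finite, then $\Pi$ and $\cG$ have the same components almost everywhere.

\begin{theorem}\label{thm:rate}
Let $n\ge2$ and let $Y_1,\dots,Y_n$ be infinite connected vertex-transitive graphs of degree at most $D$. Let $\cG$ be a graphing with a Borel assignment of directions $1,\dots,n$ to its edges, such that each component is isomorphic, with its directions, to the Cartesian product $Y_1\times\dots\times Y_n$. Then, for all $p\in\mathbb N$ and $L\ge1$, there is a Borel subgraph $\Pi\subseteq\cG$ with
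\[
\str_p(\Pi)\le L\qquad\text{and}\qquad \cost(\Pi)\le1+CL^{1-n},
\]
where $C$ depends only on $n$, $D$ and $p$.
\end{theorem}

This applies to every essentially free action of a product of $n$ infinite finitely generated groups, where the generating set is a union of generating sets of the factors. The rate is optimal, already for $p=1$:

\begin{proposition}\label{prop:lower}
Let $\cG$ be the Cayley graphing of any essentially free pmp action of $\mathbb Z^{n-1}\times F_2$, with the standard generators. If $\Pi\subseteq\cG$ and $\str_1(\Pi)\le L$, then
$\cost(\Pi)\ge1+\frac12(4L+3)^{1-n}$.
\end{proposition}

The exponent is the same if the stretch of every edge has to be bounded:

\begin{corollary}\label{cor:sup}
In the setting of Theorem~\ref{thm:rate}, for all $0<\delta<1$ and $L\ge1$, there is $\Pi\subseteq\cG$ with $\str_\infty(\Pi)\le L$ and $\cost(\Pi)\le1+C(n,D,\delta)L^{1-n+\delta}$.
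\end{corollary}

\subsection{Ideas and Outline of the Proofs}

\subsubsection{Anchors and random walk bridges}

Suppose that each vertex $z$ chooses an \emph{anchor} with law $k(z,\cdot)$, for some Markov kernel $k$. Join each vertex to its anchor, and join the anchors of adjacent vertices. The first step costs at most one. The second step is cheap if a typical pair of anchors is used by many edges. This means that the two anchors should reveal little about the vertex that chose them. Proposition~\ref{prop:criterion} makes this precise: if $k$ moves a distance of order $N$, it suffices that the conditional probability of $z$, given two independent samples from $k(z,\cdot)$, is $o(1/N)$.

If $k$ consists of about $N$ steps of a random walk on a tree, this probability has order $1/N$, and the criterion just fails. On a local product, we use about $N$ horizontal steps and about $N$ vertical steps. Then $z$ is hidden in a random rectangle instead of a random path. The covering map can fold the rectangle, but we show that the conditional probability is at most $4k(z,z)$ on average. The spectral theorem gives $k(z,z)=o(1/N)$ on transient components, and recurrent components are hyperfinite.

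\subsubsection{A nearly critical metric}

For Theorem~\ref{thm:rate}, we give length $\beta_i$ to the edges of direction $i$, where $\beta_i$ is chosen so that the Poincar\'e series of $Y_i$ equals $L$. If $\rho$ is the resulting metric, then $e^{-\rho(z,\cdot)}$ has total mass $L^n$, while the mean distance under this weight is $O(L)$. We choose the anchors by a Voronoi tessellation, whose cells are connected. The ratio $L/L^n$ turns out to be the density of pairs of cells that need to be joined.

\subsubsection{Discarding pairs of cells}

Rare holes in the process of centers create additional adjacent pairs of cells. If all adjacent pairs are joined, the resulting estimate loses a power of $\log L$. We therefore discard a pair when other cells reach its midpoint much earlier than it does, and route its connection through those cells. This gives a recursion. A hole of depth $T$ has probability $\exp(-e^T)$, and the recursion that it starts has expected size at most $e^{O(T^2)}$. So all moments of the stretch remain of the right order.

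The following questions are not settled by our arguments.

\begin{problem}
Does Corollary~\ref{cor:sup} hold with $\delta=0$? Does the rate $1/L$ hold for all bounded-degree graphings in Theorem~\ref{thm:local}?
\end{problem}

\subsection{Related Works}

The use of low-intensity Voronoi cells with large common boundaries to prove fixed price one is due to Fr\k{a}czyk, Mellick and Wilkens \cite{FMW23}. It was developed further in \cite{Me23,BB25}, and \cite{Kh25} replaces the cells by perturbed horoballs. Our results compare with the earlier work as follows.

\begin{itemize}
\item The closest argument to Proposition~\ref{prop:criterion} is that of Slutsky \cite{Sl26}. He uses anchors to show that a group with finite generating set $S$ has fixed price one if $\inf_F|FSF^{-1}|/|F|^2=0$. Our criterion is a weighted version of this idea that does not refer to a group. The arguments for products in \cite{Kh25,Sl26} balance the volumes of balls in the two factors, and they use that every orbit is a copy of the group. The bridge estimate replaces this step.

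\item The trade-off between cost and distortion goes back to \cite{El07,AGN17}. For two factors of exponential growth, one can extract from \cite{Sl26} a graphing of cost $1+O((\log L)^2/L)$ with edges of length $O(L)$. It is not a subgraph of the Cayley graph. Passing to subgraphs is a real restriction, since subgraphs of a Bernoulli Cayley graphing need not approximate its cost \cite{BGV26}. They are known to do so, without a rate, for certain higher rank lattices and certain products \cite{GR25,DGKRW25}.

\item Benjamini \cite{Be26} describes invariant sparse spanners of a product of two Cayley graphs, built from independent nets in the two factors. This uses randomness that is constant along fibers. If the factors are nonamenable, such randomness is not available in the Bernoulli action, even approximately (see Lyons's argument in \cite[Section 1.2.2]{Kh25}). Theorem~\ref{thm:rate} holds for all free actions.

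\item Several devices are borrowed from elsewhere. Coupling many laws by common exponential clocks is standard; see \cite{AS19}. Voronoi cells with exponentially distributed shifts are used for spanners of finite graphs in \cite{MPVX15}. The rule for discarding pairs is an approximate form of the Gabriel graph \cite{GS69}.
\end{itemize}

\subsection{Organization of the Paper}

Section~\ref{sec:def} contains the definitions. Section~\ref{sec:criterion} proves the criterion for cost one, and Section~\ref{sec:walk} proves the random walk estimates needed to apply it. Section~\ref{sec:voronoi} studies the Voronoi tessellation and is independent of these two sections. The results stated above are proved in Section~\ref{sec:proof}. Appendix~\ref{ap:random} contains a routine lemma on removing auxiliary randomness.

\section{Definitions and Notation}\label{sec:def}

\subsection{Graphings and Cost}

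Throughout, $(X,\mu)$ is a standard probability space and $\cR$ is a pmp countable Borel equivalence relation on it. So the \textbf{mass transport principle} holds: for every Borel $F:\cR\to[0,\infty]$,
\[
\int\sum_yF(x,y)\,d\mu(x)=\int\sum_yF(y,x)\,d\mu(x).
\]
For a Borel graph $\Pi\subseteq\cR$, put $\cost(\Pi):=\frac12\int\deg(x,\Pi)\,d\mu(x)$. A \textbf{graphing} of $\cR$ is a Borel graph whose components are the classes of $\cR$, and $\cost(\cR)$ is the infimum of the costs of its graphings. Invariant null sets are discarded without mention. Ties are broken by a fixed Borel linear order on $X$. We write $d$ for the graph metric of a given graphing $\cG$ and $B_r(x)$ for its closed balls.

A Borel set is a \textbf{complete section} if it meets every class. We use the following standard facts; see \cite{Ga00,KM04}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:one} If all classes are infinite, then $\cost(\cR)\ge1$, with equality if $\cR$ is hyperfinite. Also, there are complete sections of arbitrarily small measure.
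\item\label{F:ind} (Induction formula.) If $B$ is a complete section, then $\cost(\cR)-1=\mu(B)(\cost(\cR|_B)-1)$, where $B$ carries the normalized measure.
\item\label{F:free} Essentially free pmp actions of $F_2$ have cost $2$.
\item\label{F:color} If $\cG$ has bounded degree and $r<\infty$, there is a Borel coloring of $X$ with finitely many colors that is injective on every ball of radius $r$ \cite{KST99}.
\item\label{F:cfw} Suppose that there are Borel Markov kernels $R_j$ on $\cR$ with $\|R_j(x,\cdot)-R_j(y,\cdot)\|_1\to0$ for all $(x,y)\in\cR$. Then $\cR$ is hyperfinite \cite{CFW81}.
\end{enumerate}
To prove that $\cost(\cR)=1$, one may split $X$ into countably many invariant Borel sets and treat each of them separately.

\subsection{Local Products}

A \textbf{labeled graph} on a countable set $Y$ is a sequence of symmetric matrices $A^Y_j:Y\times Y\to\mathbb Z^{\ge0}$, $j\in\mathbb N$, each with finite row sums. Here $A_j^Y(y,w)$ is the number of edges of label $j$ from $y$ to $w$. Loops and multiple edges are allowed. A locally finite graph is a labeled graph that uses one label.

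\begin{definition}\label{def:local}
Let $A_j,A'_j:\cR\to\mathbb Z^{\ge0}$ be Borel functions that define two labeled graphs on each class, called \textbf{horizontal} and \textbf{vertical}. Assume that their union $\cG$ connects each class. A \textbf{product cover} of a class $C$ consists of connected labeled graphs $Y,Y'$ and a map $\pi:Y\times Y'\to C$ such that
\[
A_j(\pi(y,y'),x)=\sum_{w:\,\pi(w,y')=x}A^Y_j(y,w),\qquad
A'_j(\pi(y,y'),x)=\sum_{w':\,\pi(y,w')=x}A^{Y'}_j(y',w')
\]
for all $j,y,y'$ and $x\in C$. We say that $\cG$ is \textbf{locally a product} if every class has a product cover.
\end{definition}

Paths lift through $\pi$, with their labels and directions. In particular, $\pi$ is onto. The covers are not required to depend measurably on the class.

\begin{example}\label{ex:action}
Let $G\times G'$ act on $X$, and enumerate $G=\{g_1,g_2,\dots\}$. Put
$A_j(x,y):=1_{\{g_jx=y\}}+1_{\{g_j^{-1}x=y\}}$,
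and define $A'_j$ in the same way from $G'$. The same formulas define labeled graphs on $G$ and $G'$. Since the two actions commute, $\pi(g,g'):=gg'x$ is a product cover of the orbit of $x$.
\end{example}

\begin{remark}
Theorem~\ref{thm:local} fails if infinite row sums are allowed. Write $F_2=F_\infty\rtimes\langle t\rangle$ and take a free action. Let the horizontal edges be all pairs in a common $F_\infty$-orbit, and let the vertical edges be the pairs $\{x,tx\}$. Each component is the product of an infinite complete graph and a line, but the cost is $2$.
\end{remark}

\section{A Criterion for Cost One}\label{sec:criterion}

A \textbf{kernel} is a symmetric Borel function $k:\cR\to[0,1]$ whose rows sum to one. With the convention $0/0=0$, define
\[
k^{(2)}(u,v):=\sum_zk(u,z)k(z,v),\qquad
q(z\mid u,v):=\frac{k(u,z)k(z,v)}{k^{(2)}(u,v)}.
\]
Thus $q(\cdot\mid u,v)$ is the law of the middle point of a two-step bridge from $u$ to $v$. The \textbf{overlap} of $k$ at $z$ is
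\[
\gamma(z):=\sum_{u,v}k(z,u)k(z,v)\,q(z\mid u,v).
\]

\begin{proposition}\label{prop:criterion}
Let $\cG$ be a graphing of $\cR$ with degrees at most $D$. Suppose that there are a constant $H\ge1$ and kernels $k_N$, $N\in\mathbb N$, with overlaps $\gamma_N$, such that
\begin{enumerate}[label=(\roman*)]
\item $k_N(y,\cdot)\le Hk_N(z,\cdot)$ whenever $y$ and $z$ are adjacent;
\item $\sum_uk_N(z,u)d(z,u)\le2N$ for all $z$;
\item $N\gamma_N(z)\to0$ for almost every $z$.
\end{enumerate}
Then $\cost(\cR)\le1$.
\end{proposition}

\begin{proof}
Fix $M\ge1$ and $N$, and write $k=k_N$. Balls of radius $8N$ have at most $V:=(D+1)^{8N}$ points. Let
\[
U(z):=\{u\in B_{8N}(z):k(z,u)\ge1/(4V)\}.
\]
By (ii) and Markov's inequality, $k(z,U(z))\ge1-\frac14-\frac14=\frac12$.

\medskip\noindent\textbf{The graphing.}
Take a finite Borel coloring that is injective on balls of radius $8N$. Give each color two exponential random variables of mean one, all independent. Let $\bs e_u$ and $\bs e'_u$ be the variables of the color of $u$. Put
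\[
\bs\tau(z):=\min_{u\in U(z)}\frac{\bs e_u}{k(z,u)},
\]
and let $\bs c(z)$ be the minimizer. Define $\bs\tau'$ and $\bs c'$ in the same way from $\bs e'$. For each $z$, the variable $\bs\tau(z)$ is exponential with rate $k(z,U(z))\in[\frac12,1]$, and $\PP[\bs c(z)=u]\le2k(z,u)$.

Join $z$ to $\bs c(z)$ for every $z$. Join $\bs c(z)$ to $\bs c'(y)$ for every ordered pair $(z,y)$ with $d(z,y)\le1$. Adjacent vertices $z,y$ are then connected through $\bs c(z),\bs c'(y),\bs c(y)$. So, for each value of the finitely many random variables, we have a graphing of $\cR$. The edges of the first kind cost at most $1$.

\medskip\noindent\textbf{Bad pairs.}
Call $(z,y)$ \emph{good} if
\[
\frac1M\le\bs\tau(z)\le M,\qquad\bs\tau'(y)\le M,\qquad q\big(z\mid\bs c(z),\bs c'(y)\big)\le\frac1{M^3N}.
\]
By independence and (i), $\PP[\bs c(z)=u,\ \bs c'(y)=v]\le4Hk(z,u)k(z,v)$. Hence $q(z\mid\bs c(z),\bs c'(y))$ has mean at most $4H\gamma_N(z)$. By Markov's inequality and mass transport, the edges that come from pairs which are not good have expected cost at most
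\begin{equation}\label{eq:bad}
(D+1)\Big(\frac1M+2e^{-M/2}+\int\min\{1,4HM^3N\gamma_N\}\,d\mu\Big).
\end{equation}

\noindent\textbf{Good pairs.}
Suppose that $(u,v)=(\bs c(z),\bs c'(y))$ for some good pair $(z,y)$. Then
\[
\frac1{4VM}\le\bs e_u\le M,\qquad
\bs e_u\bs e'_v\le M^2Hk(z,u)k(z,v)\le\frac{H\,k^{(2)}(u,v)}{MN}.
\]
The resulting bounds on $\bs e_u$ and $\bs e_u\bs e'_v$ do not involve $(z,y)$. Since $\bs e_u$ and $\bs e'_v$ are independent with densities at most one, these bounds hold with probability at most
\[
\frac{H\,k^{(2)}(u,v)}{MN}\int_{1/(4VM)}^M\frac{ds}s .
\]
We sum over $v$, using $\sum_vk^{(2)}(u,v)=1$, and integrate over $u$. This shows that the edges that come from good pairs have expected cost at most
\begin{equation}\label{eq:good}
\frac{H}{MN}\big(8N\log(D+1)+\log(4M^2)\big).
\end{equation}
Thus $\cost(\cR)-1$ is at most the sum of \eqref{eq:bad} and \eqref{eq:good}. Let $N\to\infty$, using (iii) and bounded convergence, and then let $M\to\infty$.
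\end{proof}

\section{Random Walks on Local Products}\label{sec:walk}

In this section, $\cG$ is locally a product and each vertex has at most $D$ horizontal and $D$ vertical edges, counted with multiplicity. Put $P(x,y):=\frac1D\sum_jA_j(x,y)$ for $y\ne x$, and choose $P(x,x)$ so that the rows sum to one. Define $P'$ from the vertical edges in the same way. Both are kernels.

Fix a class $C$ and a product cover $\pi:Y\times Y'\to C$. The same rule defines random walks on $Y$ and $Y'$. Given $u\in C$, choose a preimage of $u$, and run independent walks $(\bs y_a)$ and $(\bs y'_b)$ from its two coordinates. Write $\PP_u$ for their law, and put
\[
\bs\phi(a,b):=\pi(\bs y_a,\bs y'_b).
\]
Definition~\ref{def:local} implies the following Markov property.
\begin{quote}
(M) Condition on the two walks up to times $a$ and $b$, and let $x=\bs\phi(a,b)$. Then $\bs\phi(a+i,b)$ and $\bs\phi(a,b+j)$ are independent, with laws $P^i(x,\cdot)$ and $P'^j(x,\cdot)$. Also, $\bs\phi(a+i,b+j)$ has law $P^iP'^j(x,\cdot)$.
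\end{quote}
Computing the law of $\bs\phi(1,1)$ in the two possible orders gives $PP'=P'P$. For $N\in\mathbb N$, let $\eta:=N/(N+1)$ and define the kernel
\begin{equation}\label{eq:kN}
k_N:=(1-\eta)^2\sum_{a,b\ge0}\eta^{a+b}P^aP'^b=\big(I+N(I-P)\big)^{-1}\big(I+N(I-P')\big)^{-1}.
\end{equation}
The mean number of steps is $2N$, so condition (ii) of Proposition~\ref{prop:criterion} holds. Moreover, $k_N\ge\eta Pk_N$ and $k_N\ge\eta P'k_N$ entrywise, so condition (i) holds with $H=2D$. The next two lemmas deal with condition (iii).

\begin{lemma}[Bridge estimate]\label{lem:bridge}
For every $z\in C$, one has $\gamma_N(z)\le4k_N(z,z)$.
\end{lemma}

\begin{proof}
Let $\bs\sigma,\bs\sigma'\in(\mathbb Z^{\ge0})^2$ be independent of the walks, with four independent coordinates of law $i\mapsto(1-\eta)\eta^i$. Put $\bs\ell:=\bs\sigma+\bs\sigma'$, $\bs z:=\bs\phi(\bs\sigma)$ and $\bs v:=\bs\phi(\bs\ell)$. By (M),
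\[
\PP_u[\bs z=z,\ \bs v=v]=k_N(u,z)k_N(z,v).
\]
So $q(z\mid u,v)=\PP_u[\bs z=z\mid\bs v=v]$. Given $\bs\ell$ and the walks, $\bs\sigma$ is uniform in the integer rectangle with corners $0$ and $\bs\ell$. Let $\tilde{\bs\sigma}$ be a conditionally independent uniform point of this rectangle. Since $\bs v$ is a function of $(\bs\phi,\bs\ell)$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\begin{split}
\gamma_N(z)=\sum_u\E_u\big[\PP_u[\bs z=z\mid\bs v]^2\big]
&\le\sum_u\E_u\big[\PP_u[\bs z=z\mid\bs\phi,\bs\ell]^2\big]\\
&=\sum_u\PP_u\big[\bs\phi(\bs\sigma)=\bs\phi(\tilde{\bs\sigma})=z\big].
\end{split}
\end{equation}

Fix two times $(a,b)$ and $(\tilde a,\tilde b)$, and put $i=|a-\tilde a|$ and $j=|b-\tilde b|$. We claim that
\begin{equation}\label{eq:twotimes}
\sum_u\PP_u\big[\bs\phi(a,b)=\bs\phi(\tilde a,\tilde b)=z\big]=P^iP'^j(z,z).
\end{equation}
Let $\bs x$ be the value of $\bs\phi$ at the coordinatewise minimum of the two times. Since $P$ and $P'$ are doubly stochastic, $\sum_u\PP_u[\bs x=x]=1$ for each $x\in C$. By (M), the conditional probability of the event given $\bs x=x$ is $1_{\{x=z\}}P^iP'^j(z,z)$ if the two times are comparable, and is $P^i(x,z)P'^j(x,z)$ otherwise. Summing over $x$ and using the symmetry of $P$ proves \eqref{eq:twotimes}.

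Finally, $\PP[\bs\ell_1=l]=(l+1)(1-\eta)^2\eta^l$. Given $\bs\ell_1=l$, the event $|\bs\sigma_1-\tilde{\bs\sigma}_1|=i$ has probability at most $2/(l+1)$, and it is impossible if $l<i$. Hence
\[
\PP\big[|\bs\sigma_1-\tilde{\bs\sigma}_1|=i\big]\le2(1-\eta)\eta^i.
\]
The same holds independently for the second coordinates. Combining this with \eqref{eq:jensen}, \eqref{eq:twotimes} and \eqref{eq:kN} proves the lemma.
\end{proof}

\begin{lemma}\label{lem:return}
Assume that the horizontal and vertical components in $C$ are infinite, and that $W:=(P+P')/2$ is transient on $C$. Then $Nk_N(z,z)\to0$ for every $z\in C$.
\end{lemma}

\begin{proof}
Let $\nu$ be the joint spectral measure, at the vector $1_{\{z\}}\in\ell^2(C)$, of the commuting positive operators $I-P$ and $I-P'$. By \eqref{eq:kN},
\[
Nk_N(z,z)=\int\frac{N}{(1+N\lambda)(1+N\lambda')}\,d\nu(\lambda,\lambda').
\]
A vector in the null space of $I-P$ is constant on horizontal components, and hence is zero. The same holds for $I-P'$. So $\lambda\lambda'>0$ for $\nu$-almost every point, and there the integrand tends to zero. The integrand is at most $1/(\lambda+\lambda')$. By Fatou's lemma and transience,
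\[
\int\frac{2\,d\nu}{\lambda+\lambda'}\le\lim_{r\uparrow1}\,(I-rW)^{-1}(z,z)=\sum_{i\ge0}W^i(z,z)<\infty.
\]
The claim follows by dominated convergence.
\end{proof}

\section{Voronoi Cells for a Nearly Critical Metric}\label{sec:voronoi}

In this section, $\cG$ is as in Theorem~\ref{thm:rate}. Fix $L\ge2$ and put $b:=\log(2D)$.

\subsection{The Metric and the Cells}

Let $d_i$ be the graph metric of $Y_i$ and let $Z_i(\beta):=\sum_ye^{-\beta d_i(x,y)}$. By transitivity, this does not depend on $x$.

\begin{lemma}\label{lem:beta}
There is $\beta_i\in(0,b]$ with $Z_i(\beta_i)=L$. For every $p\in\mathbb N$,
\[
\sum_yd_i(x,y)^pe^{-\beta_id_i(x,y)}\le p!\,L^{p+1}.
\]
\end{lemma}

\begin{proof}
The sizes $s_r$ of the spheres in $Y_i$ are positive and submultiplicative. So $\beta_*:=\lim_r\frac1r\log s_r\ge0$ exists and $s_r\ge e^{\beta_*r}$ for all $r$. Thus $Z_i$ is finite and continuous on $(\beta_*,\infty)$, and it tends to infinity at $\beta_*$. Also, $Z_i(b)\le\sum_r2^{-r}\le L$. This gives $\beta_i$.

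Expand $Z_i(\beta_i)^{p+1}$ as a sum over sequences $x,x_1,\dots,x_p,y$. For each $y$, keep only the terms in which $x_1,\dots,x_p$ lie in order on one fixed geodesic from $x$ to $y$. There are $\binom{d_i(x,y)+p}{p}\ge d_i(x,y)^p/p!$ such terms, and each equals $e^{-\beta_id_i(x,y)}$.
\end{proof}

Give length $\beta_i$ to the edges of direction $i$, and let $\rho$ be the resulting path metric. Then $k(z,u):=L^{-n}e^{-\rho(z,u)}$ is a kernel, and Minkowski's inequality gives
\begin{equation}\label{eq:moment}
\Big(\sum_uk(z,u)\,d(z,u)^p\Big)^{1/p}\le npL.
\end{equation}
The metrics $d$ and $\rho$ have the same geodesics, namely the paths that project to a geodesic in each factor. For each ordered pair $(u,v)\in\cR$, let $[u,v]$ be the lexicographically first geodesic from $u$ to $v$.

On each component $C$, take a Poisson process on $C\times\mathbb R$ whose intensity is the counting measure times $L^{-n}e^s\,ds$. This is an iid marking of the vertices. Its points are called \textbf{seeds}. For $\xi=(u,s)$ and $z\in C$, put
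\[
f_\xi(z):=s+\rho(u,z),\qquad\bs f(z):=\min_{\xi\text{ a seed}}f_\xi(z).
\]
We will use the following direct consequence of the definitions.
\begin{equation}\label{eq:mass}
\parbox{0.85\linewidth}{\emph{The set $\{\xi:f_\xi(z)\le T\}$ has intensity $e^T$. Under the normalized intensity on this set, the location $u$ has law $k(z,\cdot)$.}}
\end{equation}
In particular, the minimum defining $\bs f(z)$ is almost surely attained by a unique seed, and
\begin{equation}\label{eq:hole}
\PP[\bs f(z)>T]=\exp(-e^T).
\end{equation}
The function $\bs f$ is $1$-Lipschitz for $\rho$. The \textbf{cell} of a seed $\xi=(u,s)$ is the set where $f_\xi=\bs f$. If this cell contains $z$, then it contains $[u,z]$. Indeed, for $y\in[u,z]$,
\[
\bs f(y)\ge\bs f(z)-\rho(y,z)=f_\xi(y).
\]

\subsection{Essential Pairs}

Call an ordered pair $\xi=(u,s)$, $\zeta=(v,s')$ \textbf{admissible} if $|s-s'|\le\rho(u,v)$. Its \textbf{meeting time} is
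\[
t=t(\xi,\zeta):=\tfrac12\big(s+s'+\rho(u,v)\big).
\]
Along $[u,v]$ one has $f_\xi+f_\zeta=2t$, and admissibility says that $f_\xi(u)\le t\le f_\xi(v)$. The \textbf{midpoint} $m=m(\xi,\zeta)$ is the first vertex of $[u,v]$ with $f_\xi(m)\ge t$. Since edges have $\rho$-length at most $b$,
\begin{equation}\label{eq:mid}
f_\xi(m)\le t+b,\qquad f_\zeta(m)\le t.
\end{equation}

Two distinct seeds are \textbf{neighbors} if some edge joins their cells. In this case, each of the two cells contains the location of its seed, so the pair is admissible.

\begin{definition}
An ordered pair of neighbors, with meeting time $t$ and midpoint $m$, is \textbf{essential} if $t\le0$ or $\bs f(m)>t-2b-2$.
\end{definition}

\begin{lemma}\label{lem:count}
For each vertex $u$, the expected number of essential pairs whose first seed is located at $u$ is at most $C(n,D)L^{1-n}$.
\end{lemma}

\begin{proof}
We use the multivariate Mecke formula \cite[Theorem 4.4]{LP18}. Adding two seeds can only decrease $\bs f$. So, by \eqref{eq:hole}, an added admissible pair is essential with probability at most $g(t)$, where $g(t):=1$ for $t\le0$ and $g(t):=\exp(-e^{t-2b-2})$ for $t>0$. The change of variables $(s,s')\mapsto(t,s-s')$ preserves Lebesgue measure. Hence the expected number is at most
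\[
L^{-2n}\sum_v\iint_{|s-s'|\le\rho(u,v)}e^{s+s'}g(t)\,ds\,ds'
=2L^{-n}\sum_vk(u,v)\rho(u,v)\int_{\mathbb R}e^{2t}g(t)\,dt.
\]
The last integral is at most $\frac12+e^{4b+4}$. The sum is at most $bnL$ by \eqref{eq:moment}.
\end{proof}

\begin{lemma}\label{lem:replace}
Let $\xi=(u,s)$ and $\zeta=(v,s')$ be neighbors, with meeting time $t$ and midpoint $m$. If $(\xi,\zeta)$ is not essential, then there are distinct seeds $\xi=\xi_0,\xi_1,\dots,\xi_j=\zeta$ such that
\begin{enumerate}[label=(\roman*)]
\item the cells of $\xi_{i-1}$ and $\xi_i$ are joined by an edge of $[u,v]$, for $1\le i\le j$;
\item $f_{\xi_i}(m)\le t+b$, for $0\le i\le j$;
\item $t(\xi_{i-1},\xi_i)\le t-1$, for $1\le i\le j$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the cells visited by $[u,v]$ and erase the loops from this list. This gives (i). By \eqref{eq:mid}, using $f_\xi$ before $m$ and $f_\zeta$ after $m$, every $y\in[u,v]$ satisfies
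\begin{equation}\label{eq:tent}
\bs f(y)\le t+b-\rho(y,m).
\end{equation}
If $y$ lies in the cell of $\xi_i$, then $f_{\xi_i}(m)\le\bs f(y)+\rho(y,m)$, and (ii) follows. Next, add \eqref{eq:tent} to the inequality $\bs f(y)\le\bs f(m)+\rho(y,m)$. Since $\bs f(m)\le t-2b-2$, we get $\bs f(y)\le t-\frac b2-1$ on $[u,v]$. If $\{y,y'\}$ is the edge in (i), the triangle inequality gives
\[
2t(\xi_{i-1},\xi_i)\le\bs f(y)+\bs f(y')+b\le2t-2.\qedhere
\]
\end{proof}

\subsection{Trails}

The next definition records the seeds that can appear when Lemma~\ref{lem:replace} is applied repeatedly. Fix a vertex $o$ and $T\ge1$.

\begin{definition}
A \textbf{$T$-trail} of length $r$ is a sequence of seeds $\xi_i=(u_i,s_i)$, $1\le i\le r$, with repetitions allowed, that has the following property. For each $i$, one has $f_{\xi_i}(m_i)\le T+2b$ for some vertex $m_i$ which is either $o$ or the midpoint of an admissible pair of earlier terms. The \textbf{radius} of the trail is $\rad:=1+\max_id(o,u_i)$. Let $\bs S_{r,p}(T)$ be the sum of $\rad^p$ over all $T$-trails of length $r$.
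\end{definition}

\begin{lemma}\label{lem:trail}
For every $\theta\in[-\infty,\infty)$,
\[
\E\big[\bs S_{r,p}(T)\,1_{\{\bs f(o)>\theta\}}\big]\le r^{3r+1}e^{r(T+2b)}\big(2^{r+1}rnpL\big)^p\exp(-e^\theta).
\]
\end{lemma}

\begin{proof}
Keeping only the first occurrence of each seed turns a trail into a trail of $j\le r$ distinct seeds with the same radius. At most $r^r$ trails give the same result. There are at most $r^{2r}$ ways to specify, for each $i\le j$, whether $m_i=o$ or which earlier pair defines $m_i$. Fix $j$ and one such specification, so that $m_i$ is a function of $\xi_1,\dots,\xi_{i-1}$.

Apply the Mecke formula to the sum over $(\xi_1,\dots,\xi_j)$. Adding seeds decreases $\bs f$, so the indicator contributes a factor of at most $\exp(-e^\theta)$. The integral only increases if we also allow inadmissible pairs and set their midpoint to be $o$. By \eqref{eq:mass}, the integral of $\rad^p$ is then $e^{j(T+2b)}$ times its expectation for a random sequence in which $u_i$ has law $k(m_i,\cdot)$ given the earlier terms.

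Let $R_i:=\max_{l\le i}d(o,u_l)$ and $R_0:=0$. A geodesic between two points of $B_{R}(o)$ stays in $B_{2R}(o)$. Hence $R_i\le2R_{i-1}+d(m_i,u_i)$, and so
\[
\rad\le1+2^r\sum_{i\le j}d(m_i,u_i).
\]
By \eqref{eq:moment}, this has $L^p$ norm at most $2^{r+1}rnpL$. Summing over $j$ and over the specifications proves the lemma.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proof}

\subsection{Cost One}

We begin with the bounded-degree case.

\begin{proposition}\label{prop:bounded}
Theorem~\ref{thm:local} holds if the number of edges at a vertex is bounded.
\end{proposition}

\begin{proof}
Split $X$ according to whether the walk $W=(P+P')/2$ is transient or recurrent. On the transient part, Lemmas~\ref{lem:bridge} and~\ref{lem:return} show that the kernels \eqref{eq:kN} satisfy all conditions of Proposition~\ref{prop:criterion}.

On the recurrent part, let $R_r:=(1-r)\sum_ir^iW^i$ for $0<r<1$. If $\bs h$ is the hitting time of $y$, the strong Markov property gives $R_r(x,\cdot)\ge\E_x[r^{\bs h}]R_r(y,\cdot)$. Hence
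\[
\|R_r(x,\cdot)-R_r(y,\cdot)\|_1\le2\big(1-\E_x[r^{\bs h}]\big)\longrightarrow0\qquad(r\uparrow1).
\]
By \ref{F:cfw}, the relation is hyperfinite on this part. In both cases the cost is one, by \ref{F:one}.
\end{proof}

The general case follows by adding edges on small complete sections, as in Gaboriau's arguments for commuting groups \cite{Ga00}.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Replace the label $j$ of each edge $xy$ by $\max\{j,\deg_j(x),\deg_j(y)\}$, where $\deg_j$ counts the edges of label $j$ in the direction of $xy$. Do the same in the factors of each product cover. The covers preserve these degrees, so they remain product covers. Let $\cG_i$ consist of the edges with label at most $i$, and put $\cG_\infty:=\cG$. Each $\cG_i$ is locally a product, and for $i<\infty$ it has at most $2i^2$ edges at each vertex.

\medskip\noindent\textbf{Parallel components.}
Let $H_i$ (resp.\ $H'_i$) be the set of points whose horizontal (resp.\ vertical) component in $\cG_i$ is infinite. An \emph{$m$-path} is a vertical path in $\cG_m$ of length at most $m$. The number of $m$-paths from a vertex is bounded by a constant $N_m$. Lifting to a product cover shows the following.
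\begin{equation}\label{eq:parallel}
\parbox{0.85\linewidth}{\emph{If an $m$-path joins $x$ to $y$, then every point of the horizontal $\cG_i$-component of $x$ is joined by an $m$-path to the horizontal $\cG_i$-component of $y$.}}
\end{equation}
Since $N_m<\infty$, it follows that $H_i$ is a union of vertical components of $\cG$. Likewise, $H'_i$ is a union of horizontal components of $\cG$.

Now let $i\le\infty$ and let $B\subseteq H_i$ be a Borel union of horizontal $\cG_i$-components. Given $\epsilon>0$, use \ref{F:one} to choose sets $T_m\subseteq B$ that meet each of these components, with $\mu(T_m)\le\epsilon2^{-m}/N_m$. For each $m\ge1$, join each point of $T_m$ to all points of $B$ that it can reach by an $m$-path. These edges cost at most $\epsilon$. By \eqref{eq:parallel}, together with the horizontal $\cG_i$-edges in $B$, they connect any two points of $B$ that lie in one vertical component of $\cG$. We call them the \emph{vertical links} of $B$. Horizontal links are defined symmetrically.

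\medskip\noindent\textbf{Splitting the space.}
The sets $H:=\bigcup_{i<\infty}H_i$ and $H':=\bigcup_{i<\infty}H'_i$ are $\cR$-invariant. On $X\setminus H$, the horizontal relation is an increasing union of finite relations, so it has cost one. Adding the vertical links of $X\setminus H$, with $i=\infty$, shows that $\cR$ has cost one on $X\setminus H$. The same argument applies to $X\setminus H'$.

Split $H\cap H'$ according to the first $i$ for which a class meets $H_i\cap H'_i$. We may then assume that $B:=H_i\cap H'_i$ is a complete section, for some $i<\infty$. The set $B$ is a union of components of $\cG_i$. By Proposition~\ref{prop:bounded}, the relation of $\cG_i$ on $B$ has normalized cost one. Take a nearly optimal graphing of it, and add the vertical and horizontal links of $B$.

We claim that the result is a graphing of $\cR|_B$. Let $x=\pi(y,y')$ and $\tilde x=\pi(w,w')$ be points of $B$ in one class, and put $z:=\pi(y,w')$. Then $z$ is in the vertical component of $x$, so $z\in H_i$. It is also in the horizontal component of $\tilde x$, so $z\in H'_i$. Thus $z\in B$, and it is connected to both $x$ and $\tilde x$. Hence $\cost(\cR|_B)=1$, and \ref{F:ind} completes the proof.
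\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:action}]
Apply Theorem~\ref{thm:local} to Example~\ref{ex:action}. The horizontal and vertical components are the $G$-orbits and the $G'$-orbits.
\end{proof}

\subsection{The Optimal Rate}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $L\ge2$ and use the notation of Section~\ref{sec:voronoi}. Constants $C$ depend only on $n,D,p$.

\medskip\noindent\textbf{The random subgraph and its cost.}
We define $\bs\Pi\subseteq\cG$ in two steps. First, if $z$ lies in the cell of $(u,s)$ and $z\ne u$, join $z$ to its predecessor on $[u,z]$. The predecessor lies in the same cell, so $d_{\bs\Pi}(z,u)=d(z,u)$. Second, for each essential pair $(\xi,\zeta)$ with locations $u,v$, add one edge $\{y,y'\}$ with $y$ in the cell of $\xi$ and $y'$ in the cell of $\zeta$. Choose it to minimize $d(u,y)+d(y',v)$. Then, for \emph{every} edge $\{y,y'\}$ between these two cells,
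\begin{equation}\label{eq:leaf}
d_{\bs\Pi}(u,v)\le d(u,y)+1+d(y',v).
\end{equation}
By Lemma~\ref{lem:count} and mass transport,
\begin{equation}\label{eq:cost}
\frac12\int\E\deg(x,\bs\Pi)\,d\mu(x)\le1+CL^{1-n}.
\end{equation}

\noindent\textbf{Routing an edge.}
Fix a vertex $o$ and let $\bs w:=\max_{o'\sim o}d_{\bs\Pi}(o,o')$. For $T\in\mathbb N$, put $r_T:=2\lceil T+b\rceil+2$. We claim that
\begin{equation}\label{eq:route}
\bs w\le9\,\bs S_{r_T,1}(T)\qquad\text{on the event }\{\bs f(o)\le T\}.
\end{equation}
Let $o'\sim o$, and let $\xi$ and $\zeta$ be the seeds whose cells contain $o$ and $o'$. Then $f_\xi(o)\le T$ and $f_\zeta(o)\le T+2b$. If $\xi=\zeta$, the constant sequence $(\xi,\dots,\xi)$ is a $T$-trail, and $d_{\bs\Pi}(o,o')$ is at most twice its radius.

Otherwise $\xi$ and $\zeta$ are neighbors, and $2t(\xi,\zeta)\le\bs f(o)+\bs f(o')+b\le2(T+b)$. Build a tree of pairs with root $(\xi,\zeta)$. Essential pairs are leaves. The children of any other pair are the consecutive pairs given by Lemma~\ref{lem:replace}. The meeting time drops by at least one in each generation, and pairs with $t\le0$ are essential. So the tree is finite and has depth at most $\lceil T+b\rceil$.

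For each leaf, list the seeds of all pairs on the path from the root to that leaf, and pad the list to length $r_T$ with copies of $\xi$. By Lemma~\ref{lem:replace}(ii), this is a $T$-trail. Different leaves give different trails, because the children of a pair are distinct. The two cells of a leaf are joined by $\{o,o'\}$ if the leaf is the root, and otherwise by an edge on the geodesic of its parent. In both cases this edge lies in $B_{2\rad}(o)$, where $\rad$ is the radius of the trail. By \eqref{eq:leaf}, the locations of the two seeds of the leaf are at $\bs\Pi$-distance at most $7\rad$.

Read in order, the leaves form a chain from $\xi$ to $\zeta$. Also, the $\bs\Pi$-distances from $o$ and $o'$ to the locations of their seeds are at most the radius of any of these trails. Adding up proves \eqref{eq:route}.

\medskip\noindent\textbf{The moments of the stretch.}
A concatenation of $T$-trails is a $T$-trail, and its radius is the largest of their radii. Hence $\bs S_{r,1}(T)^p\le\bs S_{pr,p}(T)$. Put $\theta_1:=-\infty$ and $\theta_T:=T-1$ for $T\ge2$. Decompose the probability space into the events $\{\theta_T<\bs f(o)\le T\}$. Since $r_T\le CT$, inequality \eqref{eq:route} and Lemma~\ref{lem:trail} give
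\begin{equation}\label{eq:stretch}
\E[\bs w^p]\le9^p\sum_{T\ge1}\E\big[\bs S_{pr_T,p}(T)1_{\{\bs f(o)>\theta_T\}}\big]
\le L^p\sum_{T\ge1}e^{CT^2}\exp(-e^{\theta_T})\le CL^p.
\end{equation}

\noindent\textbf{Conclusion.}
By \eqref{eq:cost}, \eqref{eq:stretch} and Lemma~\ref{lem:random}, there is $C_1=C_1(n,D,p)$ such that, for every $L\ge2$, some Borel subgraph has cost at most $1+C_1L^{1-n}$ and $p$-stretch at most $C_1L$. For $L\ge2C_1$, apply this with $L/C_1$ in place of $L$. For $1\le L<2C_1$, take $\Pi=\cG$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sup}]
Apply Theorem~\ref{thm:rate} with $L_0:=L^{1-\delta/(n-1)}$ and $p:=\lceil(n-1)^2/\delta\rceil$. Then add every edge of $\cG$ whose endpoints are at $\Pi$-distance more than $L$. By Markov's inequality, these edges cost at most $nD(L_0/L)^p\le nDL^{1-n}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
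Write $\cost(\Pi)=1+\epsilon$. Choose a complete section of measure at most $\delta$. Let each vertex outside it choose a $\Pi$-edge that decreases its $\Pi$-distance to the section. The chosen edges form a graph $\Phi\subseteq\Pi$ that is oriented with out-degrees at most one, and $\cost(\Pi\setminus\Phi)\le\epsilon+\delta$.

Let $R:=\lceil2L\rceil$ and $Q:=\{-R,\dots,R\}^{n-1}$. Give $Q\times X$ the product $\hat\mu$ of the counting measure and $\mu$. Declare $(a,x)$ and $(a',x')$ equivalent if $x'\in F_2x$. By freeness, the map $(a,x)\mapsto ax$ is injective on each class. Let $\hat\Pi$ be the pullback of $\Pi$ to the classes under this map. Costs on $Q\times X$ are computed with $\hat\mu$, without normalization.

Let $s$ be one of the two free generators. If $d_\Pi(x,sx)\le2R$, then the $\mathbb Z^{n-1}$-coordinate of a shortest $\Pi$-path from $x$ to $sx$ stays in $Q$. So $\hat\Pi$ connects $(0,x)$ to $(0,sx)$. For all other $x$, add an edge between these two points. By Markov's inequality, the added edges for the two generators cost at most $2\cdot L/(2R)\le\frac12$.

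Let $B$ be the set of points connected to $\{0\}\times X$ in the enlarged graph. The restriction of this graph to $B$ is a graphing of the restricted relation. The set $\{0\}\times X$ is a complete section, and it carries the orbit relation of a free action of $F_2$. By \ref{F:ind} and \ref{F:free}, this graphing has cost at least $\hat\mu(B)+1$.

On the other hand, its edges that come from $\Phi$ cost at most $\hat\mu(B)$, since the out-degrees are at most one. Those that come from $\Pi\setminus\Phi$ cost at most $|Q|(\epsilon+\delta)$. Therefore $1\le|Q|(\epsilon+\delta)+\frac12$. Let $\delta\to0$ and use $|Q|\le(4L+3)^{n-1}$.
\end{proof}

\appendix
\section{Removing the Auxiliary Randomness}\label{ap:random}

The following lemma is a form of the principle that iid marks can be simulated locally in any free action \cite{AW13}. Give iid marks to the vertices of each component of a graphing $\cG$. A random subgraph $\bs\Pi\subseteq\cG$ is a \textbf{factor of iid} if the presence of an edge is a Borel function of that edge and the marks in its component.

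\begin{lemma}\label{lem:random}
Let $\cG$ have bounded degree and infinite components, and let $0<\epsilon,\Lambda<\infty$. Suppose that a factor of iid $\bs\Pi\subseteq\cG$ satisfies
\[
\frac12\int\E\deg(x,\bs\Pi)\,d\mu\le1+\epsilon,\qquad\int\E\max_{y\sim x}d_{\bs\Pi}(x,y)^p\,d\mu\le\Lambda.
\]
Then there is a Borel subgraph $\Pi\subseteq\cG$ with $\cost(\Pi)\le1+6\epsilon$ and $\str_p(\Pi)^p\le6\Lambda$.
\end{lemma}

\begin{proof}
Let $\bs\Pi_r$ consist of the edges $e$ whose conditional probability of being in $\bs\Pi$, given the marks within distance $r$ of $e$, exceeds $\frac12$. By martingale convergence, almost surely $\bs\Pi_r$ agrees with $\bs\Pi$ on any given finite set of edges for all large $r$.

Let $\bs\Pi_{r,R}$ be $\bs\Pi_r$ together with all edges of $\cG$ whose endpoints are at $\bs\Pi_r$-distance more than $R$. In this graph, the endpoints of any edge $xy$ of $\cG$ are at distance at most $\min\{d_{\bs\Pi_r}(x,y),R\}$. Choose $R$ large and then $r$ large. By bounded convergence, $\bs\Pi_{r,R}$ satisfies the two hypotheses with $2\epsilon$ and $2\Lambda$.

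The degree and the stretch at $x$ in $\bs\Pi_{r,R}$ depend only on the marks in a ball of fixed radius around $x$. By \ref{F:color}, choose a finite Borel coloring that is injective on such balls. Give iid marks to the colors, and let each vertex use the mark of its color. This does not change the two expectations. Each outcome is now a Borel graph $\Pi$ with the same components as $\cG$, so $\cost(\Pi)-1\ge0$ by \ref{F:one}. By Markov's inequality, each of the two desired bounds fails with probability at most $\frac13$. Hence some outcome satisfies both.
\end{proof}

\end{document}
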